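\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf B}
\newcommand{\bg}{\mathbf g}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Instability of C-type shock profiles at large Alfv\'en Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the continuous (``C-type'') shock profiles of a weakly ionized, magnetically dominated gas are unstable for all sufficiently large Alfv\'en Mach numbers $A$, at every nonzero angle between the field and the shock normal. This instability was found numerically by Wardle in 1990. We establish (i) spectral instability, with growth rate of order $A^2$ times the neutral--ion collision frequency, when ion inertia is zero or small, and (ii) nonlinear orbital instability for the full two-fluid equations at small ionization fraction. The proof reduces the eigenvalue problem, as $A\to\infty$, to that of an unbounded magnetic precursor. The long-wave eigenvalues of the precursor are given by a Coulomb spectrum. For perpendicular shocks its band of unstable wave numbers is exactly $0<|k|<3\sqrt3/2$.
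\end{abstract}

\section{Introduction}

A weakly ionized isothermal gas in a magnetic field $\bB$ is governed by the two-fluid equations
\begin{equation}\label{phys}
\begin{aligned}
\rho_t+\dv(\rho u)&=0,&\rho(u_t+u\cdot\nabla u)+c^2\nabla\rho&=\alpha\rho n(v-u),\\
n_t+\dv(nv)&=0,& n(v_t+v\cdot\nabla v)+c_i^2\nabla n&=(\curl\bB)\times\bB+\alpha\rho n(u-v),\\
\dv\bB&=0,&\bB_t&=\curl(v\times\bB).
\end{aligned}
\end{equation}
Here $\rho,u,c$ are the mass density, velocity and sound speed of the neutrals, $n,v,c_i$ are those of the ions, and $\alpha>0$ is the drag coefficient; see \cite{D} and \cite[\S2.1]{S}.

When ions are scarce and the field is strong, \eqref{phys} has smooth traveling waves in which drag is the only dissipation and the neutral flow stays supersonic. These \emph{C-type shocks} are the standard model for shocks in molecular clouds \cite{D,DM}. Their use in interpreting observations presumes that the planar steady structure persists, so their stability is a basic question.

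Wardle \cite{W90,W91} identified a mechanism that works against it. If the field lines in the shock are corrugated, the neutral wind pushes ions along them into the troughs. The drag increases there, and the troughs deepen. Solving the linearized equations numerically, he found growing modes for Alfv\'en Mach numbers above about $5$. Simulations by T\'oth \cite{T}, Stone \cite{S}, and Mac Low and Smith \cite{MS} confirmed the instability and followed it into the nonlinear regime. A different, local instability, which involves recombination, was studied by Gu and Chen \cite{GC}. These results rest on computation or formal approximation. To our knowledge, no C-type shock has been proved unstable.

The rigorous theory of relaxation shocks does not decide the question. It gives one-dimensional spectral stability of weak profiles \cite{MZ}, and nonlinear stability under spectral hypotheses; see \cite{Z} and the references there. The instability is also not visible in the ideal discontinuity, which normal-mode analysis finds stable in the perpendicular case \cite{GK,BL}. Nor is a frozen-coefficient calculation enough, since a locally amplified disturbance may be swept out of the layer. Indeed, we shall see that this happens to short waves.

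In this paper we prove that C-type shocks are spectrally and nonlinearly unstable for all sufficiently large Alfv\'en Mach numbers, both in the perpendicular case and at every oblique angle. We also obtain explicit asymptotics for the unstable eigenvalues and, in the perpendicular case, the exact limiting cutoff wave number.

We work on the scale of the leading edge of the shock. On this scale the profile converges to an unbounded wave of ions and field in a uniform neutral wind. The convergence is not uniform, because far downstream the neutral density becomes large and the flow speed small. Passing to a nonuniform infinite-Mach-number limit of a spectral problem, with a separate treatment of the dense side, is a technique of Humpherys, Lafitte and Zumbrun \cite{HLZ}, who used it to prove stability of isentropic Navier--Stokes shocks. Here the limiting profile is unbounded, and we control the dense side by energy estimates and compare operators in place of Evans functions. A second, long-wave limit then leads to the radial hydrogen equation. Finally we restore ion inertia by singular perturbation and apply Grenier's method \cite{Gr} to the nonlinear problem.

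\section{Preliminaries}

We consider flows in the $(x,y)$-plane; these are also three-dimensional flows independent of the third coordinate. In the frame of the shock, gas enters from $x=-\infty$ with densities $\rho_-,n_-$, velocity $u=v=(V,0)$, and field $B_-(b,1)$. Thus $b\in\R$ is the cotangent of the angle between field and normal, and $b=0$ is the perpendicular case. Set
\[
A=\frac{V\sqrt{\rho_-}}{B_-},\qquad \eps=A^{-2},\qquad \sigma=A^2\,\frac{n_-}{\rho_-}.
\]
The Alfv\'en Mach number based on the whole field is $A/\sqrt{1+b^2}$. We measure $\rho,n,\bB$ in units of $\rho_-,n_-,B_-$, speeds in units of $V$, time in units of $(A^2\alpha n_-)^{-1}$, and length in units of $V(A^2\alpha n_-)^{-1}$. Then \eqref{phys} becomes
\begin{equation}\label{sys}
\begin{aligned}
\rho_t+\dv(\rho u)&=0,& u_t+u\cdot\nabla u+c^2\nabla\log\rho&=\eps n(v-u),\\
n_t+\dv(nv)&=0,& \sigma n(v_t+v\cdot\nabla v+c_i^2\nabla\log n)&=(\curl\bB)\times\bB+\rho n(u-v),\\
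\dv\bB&=0,&\bB_t&=\curl(v\times\bB).
\end{aligned}
\end{equation}
Throughout, we fix $b$ and the upstream ratio of gas pressure to transverse magnetic pressure,
\[
\beta=2c^2/\eps\in[0,1).
\]
Constants may depend on both. The case $\sigma=0$ is the usual approximation of massless ions, and we treat it first.

\subsection{Profile equation}

For a steady solution depending only on $x$, write $\bB=(b,B)$ and $\bg=(B,-b)$. The continuity and induction equations give
\begin{equation}\label{integrals}
\rho u_1=nv_1=v\cdot\bg=1 .
\end{equation}
With $'=d/dx$, define
\[
G=B^2+b^2,\qquad \kappa=v\cdot\bB,\qquad h=\frac Gn,\qquad \omega=\frac\kappa h,\qquad j=\frac{B'}{\rho n}.
\]
By \eqref{integrals}, for any $\sigma\ge0$,
\begin{equation}\label{geom}
v=\frac{\bg+\kappa\bB}{G},\qquad h=B+b\kappa,\qquad \frac{\bB}{n}=bv+(0,1).
\end{equation}

Let $\sigma=0$. The ion momentum equation reads $u-v=j\bg$, so $\kappa=u\cdot\bB$. Conservation of total momentum gives
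\begin{equation}\label{mom}
u_1+\frac{c^2}{u_1}=1+c^2-\frac\eps2(B^2-1),\qquad u_2=\eps b(B-1).
\end{equation}
We take the supersonic root $u_1>c$. All quantities are then functions of $B$, and $jG=u\cdot\bg-1$ becomes the profile equation
\begin{equation}\label{prof}
B'=\frac{E(B)}{u_1h},\qquad E(B)=u_1B-1-\eps b^2(B-1),\qquad B(0)=2 .
\end{equation}

\subsection{Eigenvalue equations}

From now on $\rho,u,n,v,\bB$ denote the profile. We call $\lambda$, with $\re\lambda>0$, an \emph{unstable eigenvalue with wave number} $k\ne0$ if the linearization of \eqref{sys} has a nonzero solution $e^{\lambda t+iky}W(x)$ with $W$ and all its derivatives in $L^2(\R)$. Acting on amplitudes, $\nabla=(\partial_x,ik)$ and $\Delta=\partial_x^2-k^2$. Put
\[
D_i=\lambda+v\cdot\nabla,\qquad D_n=\lambda+u\cdot\nabla .
\]
For a bounded profile, $D_i:H^1\to L^2$ is invertible, with
\begin{equation}\label{Dinv}
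D_i^{-1}f(x)=\int_{-\infty}^x\exp\Big(-\int_z^x n(\lambda+ikv_2)\Big)\,n(z)f(z)\,dz .
\end{equation}
The same holds for $D_n$, with $(\rho,u)$ in place of $(n,v)$. For the unbounded profile that occurs at $\eps=0$, we define $D_i^{-1}$ by \eqref{Dinv}.

Write the perturbations of $\rho,u,n,v,\bB$ as
\[
\rho r,\qquad \tilde u=p/\rho,\qquad nm,\qquad \tilde v,\qquad(-ik\phi,\phi').
\]

\begin{lemma}\label{kin}
For a bounded profile with any $\sigma\ge0$, the linearized induction and ion continuity equations hold if and only if, for some functions $a$ and $\eta$,
\begin{equation}\label{kineq}
\tilde v=-\frac{D_i\phi}{G}\,\bg+\frac an\,\bB,\qquad
D_i\eta=a-\frac{\omega'}{n}\phi,\qquad
m=\frac{\bg\cdot\nabla\phi}{G}+q,
\end{equation}
where $q=(b\lambda-ik)\eta-ba$.
\end{lemma}

\begin{proof}
The induction equation is $D_i\phi+\tilde v\cdot\bg=0$, which is the first formula. Define $\eta$ by the second, and let $\zeta=\eta+\omega\phi$. By \eqref{geom},
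\[
\tilde v=-(D_i\phi)v+(D_i\zeta)\bB/n,\qquad n^{-1}\bB\cdot\nabla=bD_i+ik-b\lambda .
\]
In particular $n^{-1}\bB\cdot\nabla$ commutes with $D_i$. Since $nv$ and $\bB$ are divergence free, the continuity equation $D_im+n^{-1}\dv(n\tilde v)=0$ is equivalent to $m=v\cdot\nabla\phi-n^{-1}\bB\cdot\nabla\zeta$. Substituting for $\zeta$ gives the third formula.
\end{proof}

Now let $\sigma=0$. The linearized ion momentum equation is
\[
\tilde u-\tilde v=\tilde\jmath\,\bg+j\nabla\phi,\qquad \tilde\jmath=\frac{\Delta\phi}{\rho n}-j(r+m).
\]
Its components along $\bB$ and $\bg$ are
\begin{equation}\label{adef}
a=\frac{\bB\cdot(u_1p-j\nabla\phi)}{h}
\end{equation}
and $\tilde\jmath+jm=(D_i\phi+\bg\cdot\tilde u)/G+jq$. The perturbation of $n(v-u)$ is $-n[(\tilde\jmath+jm)\bg+j\nabla\phi]$, and $\rho D_n\tilde u=D_np+u_1'p$. The eigenvalue problem is therefore equivalent to
\begin{subequations}\label{ep}
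\begin{align}
-\Delta\phi+\frac{\rho D_i\phi+\bg\cdot p}{h}+B'(q+r)&=0,\label{ep1}\\
D_i\eta&=a-\omega'\phi/n,\label{ep2}\\
D_nr+u_1\dv p&=0,\label{ep3}\\
D_np+c^2\rho\nabla r&=F,\label{ep4}
\end{align}
\end{subequations}
with $a$ and $q$ as above and
\begin{equation}\label{F}
F=-u_1'p-p_1u'-\eps\Big[\Big(\frac{\rho D_i\phi+\bg\cdot p}{h}+B'q\Big)\bg+B'\nabla\phi\Big].
\end{equation}
It suffices to solve \eqref{ep} with $\phi\in H^2$ and $\eta,r,p\in H^1$; higher derivatives are then controlled by the equations.

\subsection{Preliminary estimates}

The following proposition is proved in Appendix \ref{appA}. We write $\|\cdot\|$ for the $L^2$ norm.

\begin{proposition}\label{profile}
For small $\eps>0$, the solution of \eqref{prof} increases from $1$ to a limit $B_+\sim\sqrt2A$, and converges exponentially at both ends. For $\eps=0$ it increases from $1$ to $\infty$. Uniformly for small $\eps\ge0$, we have $c\rho\le M_0<1$ and
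\begin{gather*}
0<B'\le\min(1,B-1),\qquad \eps B^2\le C,\qquad 1\le\rho\le n\le B\le h\le Cn,\\
\rho'\ge0,\qquad n'\ge0,\qquad |u|+|v|\le C,\qquad |u'|\le C\sqrt\eps,\qquad|\omega'|\le CB'/B^2 .
\end{gather*}
As $\eps\to0$, the profile and its derivative converge locally uniformly to those for $\eps=0$. Moreover,
\begin{equation}\label{Dbd}
\|D_i^{-1}f\|,\ \|D_n^{-1}f\|\le\frac{\|f\|}{\re\lambda},\qquad
\|n^{1/2}D_i^{-1}f\|\le\frac{\|n^{1/2}f\|}{\re\lambda}.
\end{equation}
\end{proposition}

For $\eps>0$ this profile is the \emph{C-type shock}. Its downstream neutral Mach number tends to $\beta^{-1/2}$, which is the reason for the restriction $\beta<1$.

\subsection{Analytic families of operators}

We use the operator form of Rouch\'e's theorem.

\begin{proposition}[Gohberg--Sigal \cite{GS}]\label{rouche}
Let $T(\lambda)$ be an analytic family of Fredholm operators on a connected open set, invertible at one point. Then $T(\lambda)$ is invertible except at isolated \emph{characteristic values}, at which it has nontrivial kernel and finite multiplicity. Let $\mathcal D$ be a closed disc in this set with no characteristic value on its boundary. Any analytic family sufficiently close to $T$ in norm, uniformly on $\mathcal D$, has the same total multiplicity in $\mathcal D$.
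\end{proposition}

\section{Description of the main results}

\subsection{Limiting equations}

At $\eps=0$ the profile is
\begin{equation}\label{limprof}
\rho=1,\quad u=(1,0),\quad\kappa=b,\quad h=B+b^2,\quad B'=\frac{B-1}{h},\quad j=\frac{B-1}{G},\quad v_2=bj .
\end{equation}
The \emph{limiting eigenvalue problem} is \eqref{ep1}--\eqref{ep2} for this profile, with $r=0$ and $p=0$. Eliminating $\eta$ by \eqref{Dinv} gives a scalar equation $T_0(\lambda)\phi=0$, where $T_0(\lambda):H^2\to L^2$ is written out in Section \ref{scalar}. Its characteristic values in $\re\lambda>0$ are the \emph{limiting eigenvalues}. They do not depend on $\beta$. For $b=0$, setting $\eta=-ikQ$ and $w=B'=1-1/B$, the problem reads
\begin{equation}\label{perp}
-\phi''+\frac{\phi'}{B^2}+\Big(k^2+\frac\lambda B\Big)\phi=k^2wQ,\qquad Q'+\lambda BQ=w\phi .
\end{equation}

\subsection{Physical interpretation}

The wave \eqref{limprof} is the magnetic precursor: the field has been compressed, but the neutrals have not yet slowed down. In \eqref{perp}, $\phi$ measures the corrugation of the field lines and $Q$ the displacement of ions along them. Each drives the other with a positive coefficient, which is Wardle's mechanism.

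The limit is singular at $x=+\infty$. For example, the coefficient $\rho/h$ in \eqref{ep1} tends to $0$ there when $\eps=0$, but to a value near $1$ for every small $\eps>0$. Also, the speeds $u_1,v_1$ that multiply the derivatives in \eqref{ep2}--\eqref{ep4} fall to order $1/A$.

\subsection{Analytical results}

\begin{theorem}\label{conv}
Fix $k\ne0$. The limiting eigenvalues are isolated and of finite multiplicity. Let $\mathcal D\subset\{\re\lambda>0\}$ be a closed disc with none of them on its boundary. For $A$ sufficiently large, the C-type shock with $\sigma=0$ has exactly as many eigenvalues with wave number $k$ in $\mathcal D$ as the limiting problem.
\end{theorem}

Here eigenvalues are counted with their multiplicity as characteristic values of the scalar operator $T_\eps$ of Section \ref{scalar}.

\begin{theorem}\label{long}
For every $b\in\R$, every integer $l\ge1$, and all sufficiently small $k>0$, there is a limiting eigenvalue
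\[
\lambda_l(k)=\big(\sqrt{l^2+1}-l\big)\,k+O(k^{5/4}).
\]
\end{theorem}

\begin{theorem}\label{band}
Let $b=0$. If $0<|k|<3\sqrt3/2$, there is a real limiting eigenvalue $\lambda\in(0,1/4]$. If $|k|\ge3\sqrt3/2$, there is no limiting eigenvalue with $\re\lambda>0$.
\end{theorem}

\begin{proposition}\label{inertia}
In Theorem \ref{conv}, suppose that $\mathcal D$ contains a limiting eigenvalue. Fix $A$ sufficiently large and $c_i\ge0$ with $c_i|b|<1$. For all small $\sigma>0$, system \eqref{sys} has a smooth profile with the same upstream state, converging uniformly to the C-type shock as $\sigma\to0$. This profile has an eigenvalue with wave number $k$ in $\mathcal D$.
\end{proposition}

We call this profile a C-type shock as well. The condition on $c_i$ holds for large $A$ in the usual case $c_i=c$. Combining these statements gives spectral instability.

\begin{corollary}\label{main}
Let $b\in\R$ and $0\le\beta<1$. There is $k_0>0$, equal to $3\sqrt3/2$ when $b=0$, such that for each $k\in(0,k_0)$ there are $A_0,\gamma_0>0$ with the following property. If $A\ge A_0$, $c_i|b|<1$, and $\sigma\ge0$ is sufficiently small (depending on $A$, $c_i$ and $k$), then the C-type shock has an eigenvalue with wave number $k$ and $\re\lambda\ge\gamma_0$. Any prescribed number of such eigenvalues is obtained by taking $k$ small enough.
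\end{corollary}

\begin{proof}
Apply Theorem \ref{conv} and Proposition \ref{inertia} to small disjoint discs about the limiting eigenvalues of Theorems \ref{long} and \ref{band}.
\end{proof}

For the nonlinear result, let $U=(\log\rho,u,\log n,v,\bB)$ denote a solution of \eqref{sys}, and let $\bar U(x)$ be the profile in these variables.

\begin{theorem}\label{nonlin}
In Corollary \ref{main}, let $\beta$, $c_i$ and $\sigma$ be positive, with $\sigma$ sufficiently small, and pose \eqref{sys} on $\R\times(\R/2\pi k^{-1}\mathbb Z)$. There are $\theta_0,C>0$ and a function $V_0$, with all derivatives in $L^2$ and with divergence-free magnetic part, such that the following holds for all small $\delta>0$. The classical solution with data $\bar U+\delta V_0$ exists up to a time $t_\delta\le C|\log\delta|$ at which
\[
\inf_{x_0\in\R}\|U(t_\delta)-\bar U(\cdot+x_0)\|_{X}\ge\theta_0,\qquad X=L^2\ \text{and}\ X=L^\infty .
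\]
\end{theorem}

\subsection{Conclusions}

At fixed $A$, small $\sigma$ means small ionization fraction $n_-/\rho_-$. Thus every sufficiently strong C-type shock in a sufficiently weakly ionized gas is unstable. In the units of \eqref{phys}, the growth rate is at least $\gamma_0A^2\alpha n_-$, and the limiting cutoff wave number of a perpendicular shock is $\frac{3\sqrt3}{2}A^2\alpha n_-/V$. For comparison, the growth rates reported in \cite{MS} for $A=10$ and $A=25$ correspond to roughly $\lambda=0.04$ and $\lambda=0.07$. No numerical input is used in the proofs.

\section{Convergence to the limiting problem}\label{secconv}

In this section $\sigma=0$, $k\neq0$ is fixed, and $\lambda$ ranges over a compact subset of $\re\lambda>0$. Constants may depend on $k$ and on this set, but not on $\eps$.

\subsection{Downstream estimate}

We first show that the neutral response is small on the whole line, including the dense region. It is for this purpose that we use $p=\rho\tilde u$ as an unknown.

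\begin{lemma}\label{neutral}
For small $\eps>0$ and $f_0,f\in L^2$, the system
\[
D_nr+u_1\dv p=f_0,\qquad D_np+c^2\rho\nabla r=f
\]
has a unique solution in $H^1$, and $\|r\|+\|p\|\le C(\|f_0\|+\|f\|)$.
\end{lemma}

\begin{proof}
Let $M=c\rho<1$, so that $M^2u_1=c^2\rho$ and $(c^2\rho)'=-M^2u_1'$. Multiply the equations by $M^2\bar r$ and $\bar p$, add, and take the real part of the integral. This gives
\[
\re\lambda\,(\|Mr\|^2+\|p\|^2)+\int u_1'\Big(\frac{M^2|r|^2-|p|^2}{2}+M^2\re(p_1\bar r)\Big)
=\re\int(M^2f_0\bar r+f\cdot\bar p).
\]
Since $|u_1'|\le C\sqrt\eps$, we obtain the bound for $p$. The bound for $r$ follows from \eqref{Dbd} and the identity
\[
D_n(r+p_1)=f_0+(\lambda+iku_2)p_1-iku_1p_2 .
\]
The matrix multiplying $(r,p)'$ has determinant $u_1(u_1^2-c^2)$, which is bounded away from zero for fixed $\eps$. So we also have an $H^1$ bound, with a constant depending on $\eps$.

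These estimates hold uniformly if $c^2$ is replaced in the system by $\tau c^2$, $0\le\tau\le1$, with the profile unchanged. At $\tau=0$ the system is triangular and is solved by $D_n^{-1}$. The method of continuity gives solvability at $\tau=1$.
\end{proof}

\subsection{Reduction to a scalar equation}\label{scalar}

Solving \eqref{ep2} for $\eta$, we find $B'q=N_\eps\phi+B'q_p$, where
\begin{gather*}
N_\eps=(b\lambda-ik)B'D_i^{-1}\Gamma_1+\Gamma_2,\qquad
q_p=\big((b\lambda-ik)D_i^{-1}-b\big)\frac{u_1\bB\cdot p}{h},\\
\Gamma_1\phi=-\frac jh\,\bB\cdot\nabla\phi-\frac{\omega'}n\phi,\qquad
\Gamma_2\phi=\frac{bB'j}{h}\,\bB\cdot\nabla\phi .
\end{gather*}
By Proposition \ref{profile}, $\|B'q\|\le C(\|\phi\|_{H^1}+\|p\|)$. Also $|\bg|\le Ch$ and $\eps(\rho+|\bg|)\le C\sqrt\eps$. Hence \eqref{F} gives
\[
\|F\|\le C\sqrt\eps\,(\|\phi\|_{H^1}+\|p\|).
\]
By Lemma \ref{neutral} and a Neumann series, equations \eqref{ep2}--\eqref{ep4} are uniquely solvable for $(\eta,r,p)$ in terms of $\phi$, even with arbitrary $L^2$ forcing added. The solution is analytic in $\lambda$, and without forcing it satisfies $\|r\|+\|p\|\le C\sqrt\eps\|\phi\|_{H^1}$. Thus \eqref{ep} is equivalent to $T_\eps(\lambda)\phi=0$, where
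\[
T_\eps=S_\eps+N_\eps+R_\eps:H^2\to L^2,\qquad S_\eps=-\Delta+\frac\rho hD_i,\qquad
R_\eps\phi=\frac{\bg\cdot p}{h}+B'(q_p+r),
\]
and
\begin{equation}\label{Rbd}
\|R_\eps\|_{H^2\to L^2}\le C\sqrt\eps .
\end{equation}
The limiting operator is $T_0=S_0+N_0$.

\begin{lemma}\label{SN}
For small $\eps\ge0$, the inverses $S_\eps^{-1}:L^2\to H^2$ exist and are uniformly bounded, and $S_\eps^{-1}\to S_0^{-1}$ strongly. The operator $N_0:H^2\to L^2$ is compact, and $N_\eps\to N_0$ in norm.
\end{lemma}

\begin{proof}
Since $\rho v_1/h=\rho/G$, integration by parts gives
\begin{equation}\label{coer}
\re\langle S_\eps\phi,\phi\rangle=\|\phi'\|^2+k^2\|\phi\|^2+\int\Big(\frac{\rho\re\lambda}{h}-\frac12\Big(\frac\rho G\Big)'\Big)|\phi|^2 .
\end{equation}
Here $(\rho/G)'\le\rho'/G=\rho^2|u_1'|/G\le C\sqrt\eps$, so the form is uniformly coercive on $H^1$. The coefficients of $S_\eps$ are uniformly bounded, and the Lax--Milgram theorem gives the first assertion. The coefficients also converge pointwise. Strong convergence follows from $S_\eps^{-1}-S_0^{-1}=S_\eps^{-1}(S_0-S_\eps)S_0^{-1}$ and dominated convergence.

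The first-order operators $\Gamma_1,\Gamma_2$ have coefficients bounded by $CB'/B\le C\min(B-1,1/B)$. The function $B$ is monotone and converges pointwise to a function with limits $1$ and $\infty$. The coefficients therefore converge uniformly on $\R$, to functions vanishing at $\pm\infty$. So $\Gamma_1,\Gamma_2$ converge in norm to compact operators $H^2\to L^2$.

The operators $B'D_i^{-1}$ are uniformly bounded on $L^2$. They converge strongly, by dominated convergence in \eqref{Dinv} for compactly supported $f$, using $n\ge1$. A strongly convergent bounded family composed on the right with a compact operator converges in norm. This proves the claims about $N_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

By Lemma \ref{SN}, $T_0(\lambda)$ is an analytic family of Fredholm operators of index zero on $\re\lambda>0$. For real $\lambda\ge1$, the weighted bound in \eqref{Dbd} and the bounds on $\Gamma_1,\Gamma_2$ give $\|h^{1/2}N_0\phi\|\le C\|\phi\|_{H^1}$, with $C$ independent of $\lambda$. By \eqref{coer},
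\[
\re\langle T_0\phi,\phi\rangle\ge\|\phi'\|^2+k^2\|\phi\|^2+\lambda\|h^{-1/2}\phi\|^2-C\|\phi\|_{H^1}\|h^{-1/2}\phi\| .
\]
So $T_0(\lambda)$ is injective, hence invertible, for large real $\lambda$.

By Lemma \ref{SN} and \eqref{Rbd},
\[
S_\eps^{-1}T_\eps=I+S_\eps^{-1}(N_\eps+R_\eps)\longrightarrow I+S_0^{-1}N_0=S_0^{-1}T_0
\]
in operator norm on $H^2$, for each $\lambda$. The families are analytic and locally uniformly bounded, so the convergence is locally uniform. Proposition \ref{rouche} completes the proof. \qed

\section{Spectrum of the limiting problem}

Throughout this section $\eps=0$, and the profile is \eqref{limprof}.

\subsection{Long waves: proof of Theorem \ref{long}}

Take $s=B-1\in(0,\infty)$ as independent variable and write a dot for $d/ds$. Then $h=s+1+b^2$ and $\partial_x=(s/h)\partial_s$. The coefficient of $\phi'$ in \eqref{ep1} is
\[
\frac1G+\frac{b^2s^2}{Gh^2}=\frac{1+b^2}{h^2}=\frac{d}{ds}\Big(\frac sh\Big),
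\]
so the first-order term cancels in the new variable. Using also $n=1+BB'$, the limiting problem becomes
\begin{align}
-\ddot\phi+\Big(\frac{k^2h^2+\lambda h}{s^2}+\frac{ikb}{s}\Big)\phi+\frac hs(b\lambda-ik)\eta&=0,\label{s1}\\
\dot\eta+\Big(\frac{\lambda G}{s}+ikb\Big)\eta&=-\frac{bs}{h^2}\dot\phi+\Big(\frac b{h^2}-\frac{ikB}{h}\Big)\phi .\label{s2}
\end{align}
Formula \eqref{Dinv} selects the unique solution $\eta$ of \eqref{s2} that is bounded at $s=0$.

Let $\lambda=k\Lambda$, with $0<k\le1$ and $\Lambda$ in a compact subset of the right half-plane. We work in $H^1_0(0,\infty)$ with norm $\|\phi\|_k^2=\|\dot\phi\|^2+k^2\|\phi\|^2$, where $L^2$ norms are now taken in $s$. By Hardy's inequality, the function $\Phi=|\dot\phi|+k|\phi|+|\phi|/s$ satisfies $\|\Phi\|\le C\|\phi\|_k$.

\begin{lemma}\label{etalem}
Write $\eta=\eta_0+\eta_1$ with $\eta_0=-is\phi/(\Lambda h^2)$. Then $k\|h\eta_1\|\le Ck^{1/4}\|\phi\|_k$.
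\end{lemma}

\begin{proof}
Since $G-Bh=-b^2s$, the function $\eta_1$ solves \eqref{s2} with right-hand side
\[
f=-\frac{bs}{h^2}\dot\phi+\frac{b-ikb^2s}{h^2}\phi-\dot\eta_0-ikb\eta_0,\qquad |f|\le \frac{C\Phi}{h}.
\]
For $0<z<s$, the inequality $G/s\ge s$ shows that the integral of $G/s$ over $[z,s]$ is at least $(s-z)^2/2$. Also $h(s)=h(z)+s-z$. So, for some $\theta>0$,
\[
k\,h(s)|\eta_1(s)|\le C\int_0^s k\Big(1+\frac{s-z}{h(z)}\Big)e^{-\theta k(s-z)^2}\Phi(z)\,dz .
\]
The first part of the kernel is a convolution kernel with $L^1$ norm $O(k^{1/2})$. The second has squared Hilbert--Schmidt norm
\[
k^2\int_0^\infty\frac{dz}{h(z)^2}\int_0^\infty\tau^2e^{-2\theta k\tau^2}d\tau=O(k^{1/2}).\qedhere
\]
\end{proof}

The contribution of $\eta_0$ to \eqref{s1} is $-(ikb+k/\Lambda)\phi/h$. As $h-s$ is constant, \eqref{s1} takes the form
\[
-\ddot\phi+\Big(k^2-\frac{k(\Lambda^{-1}-\Lambda)}{s}+O\Big(\frac{k^2}{s}+\frac{k}{s^2}\Big)\Big)\phi+k(b\Lambda-i)\frac{h\eta_1}{s}=0 .
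\]
Pair this with $\chi\in H_0^1$. By Hardy's inequality, the $O(\cdot)$ term contributes at most $Ck\|\phi\|_k\|\chi\|_k$. By Lemma \ref{etalem} and Hardy's inequality, the last term contributes at most $Ck^{1/4}\|\phi\|_k\|\chi\|_k$. In the variable $X=ks$, after division by $k^2$, the equation is therefore $\mathcal H_k(\Lambda)\phi=0$, where $\mathcal H_k$ is analytic in $\Lambda$ and
\[
\|\mathcal H_k(\Lambda)-\mathcal H(\Lambda)\|_{H_0^1\to H^{-1}}\le Ck^{1/4},\qquad
\mathcal H(\Lambda)=-\partial_X^2+1-\frac{\Lambda^{-1}-\Lambda}{X}.
\]

This is the radial hydrogen operator. Multiplication by $1/X$ is symmetric and compact from $H_0^1$ to $H^{-1}$. The kernel of $\mathcal H(\Lambda)$ is nontrivial exactly when $\Lambda^{-1}-\Lambda=2l$ for an integer $l\ge1$. It is then spanned by $Xe^{-X}L^{(1)}_{l-1}(2X)$, where $L^{(1)}_{l-1}$ is the Laguerre polynomial.

The root $\Lambda_l=\sqrt{l^2+1}-l$ of $\Lambda^{-1}-\Lambda=2l$ is simple, so $\|\mathcal H(\Lambda)^{-1}\|\le C/|\Lambda-\Lambda_l|$ nearby. By Proposition \ref{rouche}, $\mathcal H_k$ has a characteristic value near $\Lambda_l$ for small $k$. By a Neumann series, it lies within $Ck^{1/4}$ of $\Lambda_l$.

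Finally, $dx=(1+(1+b^2)/s)\,ds$. Hence a kernel element $\phi\in H_0^1(0,\infty)$ belongs to $H^1(\R)$ as a function of $x$, and to $H^2(\R)$ by the equation. It is a limiting eigenfunction. \qed

\subsection{The unstable band: proof of Theorem \ref{band}}

Let $b=0$. Since \eqref{perp} depends only on $k^2$, we take $k>0$.

\medskip\noindent\emph{Nonexistence for $k^2\ge27/4$.}
Let $(\phi,Q)$ be an eigenfunction with $\re\lambda>0$. The spatial exponents of \eqref{perp} at $-\infty$ are $-\lambda$ and $\frac12\pm(\frac14+k^2+\lambda)^{1/2}$. Two have negative real part, and the third has real part greater than $k>3/2$. Hence $\psi=e^{-3x/2}\phi\in H^2$. Since $0<w<1$,
\[
e^{-3x/2}|Q(x)|\le\int_{-\infty}^xe^{-3(x-z)/2}|\psi(z)|\,dz,\qquad\text{so}\qquad \|e^{-3x/2}Q\|\le\tfrac23\|\psi\| .
\]
Multiply the first equation of \eqref{perp} by $e^{-3x}\bar\phi$ and take the real part of the integral:
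\[
\|\psi'\|^2+\int\Big(k^2-\frac94+\frac{3}{2B^2}+\frac{B'}{B^3}+\frac{\re\lambda}{B}\Big)|\psi|^2\le\frac23k^2\|\psi\|^2 .
\]
As $k^2/3\ge9/4$, this forces $\psi=0$.

\medskip\noindent\emph{Existence for $k^2<27/4$.}
For real $\lambda>0$, write \eqref{perp} as $\phi=P(\lambda)\phi$, where
\[
P(\lambda)\phi=k^2S_0^{-1}\big(wD_i^{-1}(w\phi/B)\big).
\]
This operator on $L^2$ is norm-continuous in $\lambda$, and it preserves positivity by the maximum principle. It is compact, because $w/B$ vanishes at $\pm\infty$ and $D_i^{-1}$ is Hilbert--Schmidt on functions supported in a fixed bounded interval. Its spectral radius $\varrho(\lambda)$ is therefore continuous. By the Krein--Rutman theorem \cite{KR}, $\varrho(\lambda)$ is an eigenvalue whenever it is positive. From \eqref{Dbd}, \eqref{coer} and $w/B\le1/4$ we get $\varrho(\lambda)\le1/(4\lambda)$. It remains to find one $\lambda$ with $\varrho(\lambda)>1$; the intermediate value theorem then gives $\lambda\in(0,1/4]$ with $\varrho(\lambda)=1$.

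We use a compactly supported subsolution, as in the theory of spreading speeds \cite{We}. Let $e_k=\frac k2e^{-k|x|}$ be the kernel of $k^2(k^2-\partial_x^2)^{-1}$, and let $\Theta=e_k*1_{(0,\infty)}>0$. Then
\[
\int\Theta(x)e^{-\mu x}dx=\frac{k^2}{\mu(k^2-\mu^2)},\qquad 0<\mu<k .
\]
The minimum is attained at $\mu=k/\sqrt3$. For this $\mu$, the kernel $\Theta_\mu=\Theta e^{-\mu x}$ has mass $m_0=3\sqrt3/(2k)>1$, first moment zero, and finite second moment $m_2$. Let $f=(R^2-x^2)_+$ with $R\ge3$. On $[-R,R]$ we have
\[
\Theta_\mu*f\ge\Theta_\mu*(R^2-x^2)=m_0f-m_2,\qquad \Theta_\mu*f\ge R\min_{[-2,2]}\Theta_\mu .
\]
Fix $m_1\in(1,m_0)$. Use the first bound where $(m_0-m_1)f>m_2$ and the second elsewhere. For large $R$ this gives $\Theta_\mu*f>m_1f$ on $[-R,R]$. So, with $\phi_*=e^{\mu x}f$ and $Q_*(x)=\int_{-\infty}^x\phi_*$, we can choose $R'$ such that
\begin{equation}\label{sub}
e_k*(Q_*1_{[-R,R']})>m_1\phi_*\quad\text{on }[-R,R].
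\end{equation}

Now replace $B(x)$ by $B(x+x_0)$, which does not change $\varrho$. Set $\lambda=x_0^{-2}$ and let $x_0\to\infty$. On bounded sets $w\to1$, $1/B\to0$ and $\lambda B\to0$. Hence the nonnegative function $wD_i^{-1}(w\phi_*/B)$ converges to $Q_*$ uniformly on $[-R,R']$. As in Lemma \ref{SN}, $S_0^{-1}\to(k^2-\partial_x^2)^{-1}$ strongly from $L^2$ to $H^2\subset L^\infty$. By positivity and \eqref{sub}, $P(\lambda)\phi_*\ge m_1\phi_*$ on $\R$ for large $x_0$. Iterating gives $\varrho(\lambda)\ge m_1>1$. \qed

\section{Ion inertia}

We prove Proposition \ref{inertia}. In this section $\eps>0$ is fixed. Since $n\le B$ and $c_i|b|<1$, the profile with $\sigma=0$ satisfies
\begin{equation}\label{d}
G-c_i^2b^2n^2\ge\theta,\qquad d:=\frac{\rho nG}{G-c_i^2b^2n^2}\ge\theta
\end{equation}
for some $\theta>0$.

\subsection{Persistence of the profile}

Let $\Pi=B^2/2+\sigma(v_1+c_i^2n)$. The steady equations consist of \eqref{integrals}, the constancy of $u_1+c^2\rho+\eps\Pi$ and of $u_2+\eps(\sigma v_2-bB)$, and
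\[
\Pi'=\rho n(u_1-v_1),\qquad \sigma v_2'-bB'=\rho n(u_2-v_2).
\]
Since $u_1>c$, the algebraic relations determine all unknowns as smooth functions of $(\Pi,v_2,\sigma)$ near the closure of the unperturbed orbit. In particular,
\[
\partial_\Pi B=1/B+O(\sigma),\qquad \partial_{v_2}B=-\sigma b(1-c_i^2n^2)/B^2+O(\sigma^2).
\]
We obtain the smooth slow--fast system
\[
\Pi'=\rho n(u_1-v_1),\qquad
\sigma v_2'=\frac{B\rho n\,\bB\cdot(u-v)}{G-c_i^2b^2n^2}+O(\sigma).
\]
Its critical curve is $\bB\cdot(u-v)=0$, and the reduced flow is \eqref{prof}. On this curve the $v_2$-derivative of the second right-hand side is $-d<0$.

By Fenichel's theorem \cite{Fe}, for any $N$ the curve persists as a locally invariant curve, of class $C^N$ jointly in $(\Pi,\sigma)$, containing all nearby rest points. The two zeros of the reduced vector field are simple, so the connecting orbit persists. Normalized by $B(0)=2$, it converges uniformly as $\sigma\to0$, with any fixed number of derivatives. For each small $\sigma>0$ it is smooth and approaches its end states exponentially, with all derivatives. At both end states $u=v$.

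\subsection{Persistence of the eigenvalue}

Use \eqref{kineq} with $a$ as an independent unknown, and let $Y=(\phi,\phi',\eta,r,p)$. The neutral equations and \eqref{ep2} express $r',p',\eta'$ linearly in $(Y,a)$. Modulo such linear combinations,
\[
\tilde v'=-\frac{v_1\phi''}{G}\bg+\frac{a'}n\bB,\qquad m'=\frac BG\phi''-ba' .
\]
The derivative terms in the linearized ion momentum equation are $\sigma(\tilde v'+nc_i^2m'(1,0))+\phi''\bg$. Its components along $\bg$ and $\bB$ therefore read
\begin{align*}
(G+O(\sigma))\phi''-nc_i^2bB\,\sigma a'&=\text{a linear combination of }Y\text{ and }a,\\
O(\sigma)\phi''+\frac{G-c_i^2b^2n^2}{n}\,\sigma a'&=-\rho G\Big(a-\frac{\bB\cdot(u_1p-j\nabla\phi)}{h}\Big)+O(\sigma)(Y,a).
\end{align*}
By \eqref{d} we may solve for $\phi''$ and $\sigma a'$. The eigenvalue problem becomes
\[
(\phi'',\eta',r',p')=M_{11}Y+M_{12}a,\qquad \sigma a'+d_\sigma a=M_{21}Y .
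\]
The coefficients are analytic in $\lambda$ and converge in $W^{1,\infty}$ as $\sigma\to0$, uniformly near $\mathcal D$, with $d_\sigma\to d$. Consider
\[
\mathcal T_\sigma(\phi,\eta,r,p)=(\phi'',\eta',r',p')-M_{11}Y-M_{12}(\sigma\partial_x+d_\sigma)^{-1}M_{21}Y
\]
as an operator from $H^2\times(H^1)^4$ to $(L^2)^5$. Since $\re d_\sigma\ge\theta/2$, the operator $(\sigma\partial_x+d_\sigma)^{-1}$ is uniformly bounded on $L^2$. The identity
\[
(\sigma\partial_x+d_\sigma)^{-1}f-f/d_\sigma=-\sigma(\sigma\partial_x+d_\sigma)^{-1}(f/d_\sigma)'
\]
then shows that $\mathcal T_\sigma\to\mathcal T_0$ in norm, uniformly near $\mathcal D$.

At $\sigma=0$ the relation $a=M_{21}Y/d$ is \eqref{adef}, so $\mathcal T_0$ is the operator of \eqref{ep} multiplied by a boundedly invertible matrix function. By Section \ref{scalar}, the $(\eta,r,p)$-block of that operator is invertible and its Schur complement is $T_\eps$. By the proof of Theorem \ref{conv}, $\mathcal T_0$ is thus Fredholm near $\mathcal D$, invertible on $\partial\mathcal D$, and has a characteristic value in $\mathcal D$. Proposition \ref{rouche} gives a nontrivial kernel of $\mathcal T_\sigma(\lambda)$ for some $\lambda\in\mathcal D$.

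Lemma \ref{kin} converts a nonzero kernel element into a solution of the linearized equations. This solution is nonzero, since otherwise $\phi$, $r$, $p$, $a$, and then $\eta$ would all vanish. \qed

\section{Nonlinear instability}

We prove Theorem \ref{nonlin}. All parameters are now fixed, with $c,c_i,\sigma>0$. Write the induction equation as $\bB_t+v\cdot\nabla\bB+\bB\dv v-\bB\cdot\nabla v=0$. This form implies
\begin{equation}\label{divB}
(\dv\bB)_t+\dv(v\dv\bB)=0,
\end{equation}
so it preserves the constraint. System \eqref{sys} becomes symmetric hyperbolic:
\begin{gather*}
\sA^0(U)U_t+\sA^1(U)U_x+\sA^2(U)U_y=\mathcal Q(U),\\
\sA^0=\operatorname{diag}\big(c^2\rho/\eps,\ (\rho/\eps) I,\ \sigma c_i^2n,\ \sigma nI,\ I\big),\qquad
\mathcal Q=\big(0,\ \rho n(v-u),\ 0,\ \rho n(u-v),\ 0\big).
\end{gather*}
Let $L$ be the generator of the linearization about $\bar U$. Let $L_l$, $l\in\mathbb Z$, be its restriction to the mode $e^{ilky}$, acting on $L^2(\R)$ with domain $H^1$. The next lemma is proved in Appendix \ref{appB}.

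\begin{lemma}\label{semi}
The real parts of the eigenvalues of $L_l$ are bounded above independently of $l$, and the eigenfunctions have all derivatives in $L^2$. If $\gamma'>0$ exceeds the real part of every eigenvalue of $L_l$, then $\|e^{tL_l}\|_{H^N\to H^N}\le C_{l,N}e^{\gamma't}$ for all $N$ and $t\ge0$.
\end{lemma}

We follow Grenier \cite{Gr}. As in Rousset and Tzvetkov \cite{RT}, the construction needs only finitely many transverse modes.

Let $\gamma_*$ be the supremum of the real parts of the eigenvalues of all the $L_l$. By Corollary \ref{main} and Lemma \ref{semi}, $0<\gamma_*<\infty$. Choose an eigenvalue $\lambda$ of some $L_l$ with $\gamma:=\re\lambda>\gamma_*/2$. Choose an eigenfunction $W$ such that $V_1(t)=\re(e^{\lambda t+ilky}W)$ is nonzero at $t=0$, and put $V_0=V_1(0)$. By \eqref{divB}, the divergence of the magnetic part of $W$, divided by $n$, lies in the kernel of $D_i$ at wave number $lk$. It therefore vanishes.

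Substitute $U^{\rm app}=\bar U+\sum_{m=1}^N\delta^mV_m$ into the system solved for $U_t$, and expand in $\delta$. For $m\ge2$ we obtain $\partial_tV_m=LV_m+F_m$, which we solve with $V_m(0)=0$. Here $F_m$ is a sum of products of earlier terms $V_{m_i}$ and their first derivatives, with $\sum m_i=m$. The coefficients depend only on $x$ and are bounded with all derivatives. So each $V_m$ has finitely many Fourier modes in $y$.

Duhamel's formula and Lemma \ref{semi}, with $\gamma_*<\gamma'<2\gamma$, give inductively $V_m=O(e^{m\gamma t})$ in every Sobolev norm. Hence, while $\delta e^{\gamma t}$ is below a constant depending on $N$, we have $\|U^{\rm app}-\bar U\|_{H^4}\le1$, and the residual is $O((\delta e^{\gamma t})^{N+1})$ in $H^3$.

Let $U$ be the solution with data $\bar U+\delta V_0$. As long as $\|U-U^{\rm app}\|_{H^3}\le1$, the solution can be continued, and the standard estimate for symmetric hyperbolic systems \cite[Ch.~2]{Ma} gives
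\[
\frac{d\mathcal E}{dt}\le C_1\mathcal E+C_N(\delta e^{\gamma t})^{2N+2},\qquad \mathcal E(0)=0 .
\]
Here $\mathcal E$ is equivalent to $\|U-U^{\rm app}\|_{H^3}^2$, and $C_1$ is independent of $N$. Fix $N$ with $(2N+2)\gamma>C_1$. Then $\mathcal E\le C(\delta e^{\gamma t})^{2N+2}$. For small fixed $\theta$, the solution thus exists up to $t_\delta=\gamma^{-1}\log(\theta/\delta)$, and
\begin{equation}\label{last}
\|U(t_\delta)-\bar U-\delta V_1(t_\delta)\|_{H^3}\le C\theta^2 .
\end{equation}

The function $e^{-\gamma t}V_1(t)$ is periodic or constant in $t$ and never zero. It lies in a finite-dimensional invariant subspace on which $L$ is invertible, whereas $L\bar U'=0$. Its distance in $X$ from the line $\R\bar U'$ is therefore at least some $\theta_1>0$.

Suppose that $\|U(t_\delta)-\bar U(\cdot+x_0)\|_X\le\theta$. Then $\|\bar U(\cdot+x_0)-\bar U\|_X\le C\theta$. Since the profile has distinct end states, this gives $|x_0|\le C\theta$, and so $\bar U(\cdot+x_0)=\bar U+x_0\bar U'+O(\theta^2)$ in $X$. By \eqref{last},
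\[
\|U(t_\delta)-\bar U(\cdot+x_0)\|_X\ge\theta_1\theta-C\theta^2 .
\]
For $\theta$ small, the theorem follows with $\theta_0=\theta\min(1,\theta_1/2)$. \qed

\section{Discussion and open problems}

Our results settle the question for large Alfv\'en Mach number, but the threshold $A_0$ is not explicit. In particular we do not recover the value near $5$ computed in \cite{W90}, and we prove nothing about stability below it. The bound on $\sigma$ depends on $A$, although the form of \eqref{sys} suggests that it need not.

Theorem \ref{conv} concerns compact sets of $\lambda$ at fixed $k$. Accordingly, the cutoff in Theorem \ref{band} does not exclude modes of the finite shock whose scaled growth rate tends to zero, or whose scaled frequency tends to infinity. The exact band for $b\ne0$ is also open.

Finally, we have assumed conservation of ions, as in \cite{S}. Simulations indicate that fast ionization and recombination suppress the instability \cite{MS}. The precursor problem with these terms included seems a natural setting in which to locate the transition.

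\appendix

\section{Proof of the preliminary estimates}\label{appA}

\begin{proof}[Proof of Proposition \ref{profile}]
Let $\eps>0$ be small. The supersonic root $u_1(B)$ of \eqref{mom} decreases from $1$ to $c$ on $[1,B_s]$, where $B_s^2=1+2(1-c)^2/\eps$. It is concave, because
\[
\frac{du_1}{dB}=-\frac{\eps B}{1-c^2/u_1^2}.
\]
Hence $E$ is strictly concave. We have $E(1)=0$ and $\frac{dE}{dB}(1)=1+O(\eps)$. Also $E(B_s)\le cB_s-1<0$, since $cB_s\to\sqrt\beta$. So $E$ has exactly one further zero $B_+$, and both zeros are simple. This gives the connecting orbit and its exponential convergence. Since $E(\eps^{-1/2})>0$, we have $B_+\to\infty$ and $u_1(B_+)\sim1/B_+$. Then \eqref{mom} gives $\eps B_+^2\to2$. For $\eps=0$ the orbit is given by \eqref{limprof}.

Along the orbit $E\ge0$, so $Bu_1\ge1$. Therefore $c\rho\le cB_s\le M_0<1$ and $\eps B^2\le C$; both are trivial for $\eps=0$. It follows that
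\[
|\kappa|\le C,\qquad \Big|\frac{du}{dB}\Big|+\Big|\frac{d\kappa}{dB}\Big|\le C\eps B\le C\min(\sqrt\eps,1/B).
\]
From $h=B+b^2u_1+\eps b^2B(B-1)$ we get $B\le h\le CB$ and $Bh\ge G$, so $B/C\le n\le B$. The relation $u_1-v_1=jB$ reads $n=\rho+BB'$, so $n\ge\rho\ge1$. Since $E\le\min(u_1B,B-1)$ and $u_1h\ge u_1B\ge1$, we have $B'\le\min(1,B-1)$. The bounds on $v$, $u'$ and $\omega'$ now follow from \eqref{geom} and $\omega=\kappa/h$. The density $\rho=1/u_1$ is nondecreasing, and so is $n$, because
\[
h^2\frac{dn}{dB}=2Bh-G\Big(1+b\frac{d\kappa}{dB}\Big)\ge G(1-C\sqrt\eps)>0 .
\]
Local convergence as $\eps\to0$ is continuous dependence in \eqref{prof}.

With $\gamma=\re\lambda$, the kernel in \eqref{Dinv} has modulus $n(z)\exp(-\gamma\int_z^xn)$ for $z<x$. Its integral in $z$ is $1/\gamma$. Its integral in $x$ is at most $1/\gamma$, since $n(z)\le n(x)$. Schur's test gives the first bound in \eqref{Dbd}, and the argument for $D_n$ is the same. In the variable $\tau=\int n\,dx$, the operator is dominated by convolution with $e^{-\gamma\tau}1_{\tau>0}$. This gives the weighted bound.
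\end{proof}

\section{Semigroup bounds}\label{appB}

\begin{proof}[Proof of Lemma \ref{semi}]
The characteristic speeds in the $x$-direction are $u_1$, $u_1\pm c$, $v_1$, $v_1\pm c_s$ and $v_1\pm c_f$. Here $c_s^2\le c_f^2$ are the roots of
\[
\sigma nz^2-(\sigma nc_i^2+G)z+c_i^2b^2 .
\]
At $z=v_1^2$ this polynomial equals $(c_i^2b^2n^2-G)/n^2+O(\sigma)$, which is negative by \eqref{d}. So $c_s<v_1<c_f$. One speed is negative, seven are positive, and all are bounded away from zero.

Multiply the unknown by $\sA^0(\bar U)^{1/2}$, and pass to a smooth orthonormal frame adapted to this splitting, with exponentially decaying derivative. The equation $(\lambda-L_l)W=f$ takes the form
\[
\lambda W+\sA W'+\sC W=f,\qquad \sA=\operatorname{diag}(\sA_+,\sA_-),
\]
where $\pm\sA_\pm$ are symmetric and uniformly positive. The matrix $d\mathcal Q$ is symmetric and nonpositive where $u=v$, and $ilk\sA^2$ is skew-Hermitian. Hence
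\begin{equation}\label{Cbd}
|\sA'|\le Ce^{-\theta|x|},\qquad \sC+\sC^*\ge-Ce^{-\theta|x|},
\end{equation}
with $C,\theta>0$ independent of $l$. The $L^2$ energy estimate gives a growth bound for $e^{tL_l}$ that is uniform in $l$, and so the first assertion. Since $\sA$ is invertible, the domain of $L_l^N$ is $H^N$, with equivalent norm. This gives the regularity of eigenfunctions and reduces the semigroup bound to $N=0$.

For $\re\lambda>0$ and real $\xi$, the limits of $\lambda+i\xi\sA+\sC$ at $x=\pm\infty$ are invertible, by \eqref{Cbd}. So the limiting systems are hyperbolic in the ODE sense, and $\lambda-L_l$ is Fredholm \cite{Pa}. Its index is zero by continuation from large $\lambda$. Thus the half-plane $\re\lambda\ge\gamma'$ lies in the resolvent set.

It remains to bound the resolvent there for large $|\lambda|$. The two blocks of $\sA^{-1}$ have uniformly separated spectra. So there is a block off-diagonal matrix $\Xi(x)$, bounded together with its derivative, such that $[\sA^{-1},\Xi]$ cancels the off-diagonal blocks of $\sA^{-1}\sC$. Setting $W=(I+\Xi/\lambda)Z$ gives
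\[
\lambda Z_\pm+\sA_\pm Z_\pm'+\sC_\pm Z_\pm=O(|f|+|Z|/|\lambda|),
\]
where $\sC_\pm$ are the diagonal blocks of $\sC$. Pair these equations with $\exp(\mp K\int_0^xe^{-\theta|z|}dz)Z_\pm$; such weights go back to Goodman \cite{Go}. For large $K$, the terms from the derivatives of the weights dominate the errors in \eqref{Cbd}. The weights are bounded above and below, so
\[
\re\lambda\,\|Z\|\le C(\|f\|+\|Z\|/|\lambda|).
\]
The resolvent is therefore uniformly bounded on $\re\lambda\ge\gamma'$. By the Gearhart--Pr\"uss theorem \cite{Pr}, this implies $\|e^{tL_l}\|\le Ce^{\gamma't}$.
\end{proof}

\end{document}
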